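\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\bS}{\mathbf S}
\newcommand{\bA}{\mathbf A}
\newcommand{\bT}{\mathbf T}
\newcommand{\bR}{\mathbf R}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Universal multipliers in the critical sector]{Universal multipliers in the critical sector:\\ Lorentz estimates and failure at the endpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<2$ and $p\le r\le\infty$. We prove that holomorphic functions of H\"older order $J$ in the sector of angle $\arcsin(2/p-1)$ are multipliers from $L^p$ to $L^{p,r}$ for all generators of symmetric contraction semigroups if and only if $J>\frac1r-\frac1{2p}-\frac14$. For $r>4p/(p+2)$ no boundary regularity is needed. Laplacians with drift satisfy the endpoint estimate on $L^p$, so they do not determine the class of universal multipliers.
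\end{abstract}

\maketitle

\section{Introduction}

By a \emph{generator} we mean a nonnegative self-adjoint operator $\cA$ on $L^2(\Omega,\nu)$, with $\nu$ $\sigma$-finite, such that the operators $T_t=e^{-t\cA}$ are contractions on $L^p$ for $1\le p\le\infty$. A bounded Borel function $m$ on $[0,\infty)$ is a \emph{universal $L^p$ multiplier} if $m(\cA)$ is bounded on $L^p$ for every generator. Put
\[
\bS_\omega=\{z\ne0:|\arg z|<\omega\},\qquad \phi_p^*=\arcsin|1-2/p|.
\]

The study of such multipliers began with Stein \cite{St}. Cowling \cite{Co} showed that bounded holomorphy in a sector of angle greater than $\pi|1/p-1/2|$ suffices, and the angle was lowered in \cite{KS,Kr}. Carbonaro and Dragi\v cevi\'c \cite[Theorem 1]{CD} reached the angle $\phi_p^*$. They proved that $m\in H^\infty(\bS_{\phi_p^*})$ is a universal $L^p$ multiplier if its boundary values satisfy an $L^2$ H\"ormander condition of order greater than $3/2$. Haase and Pannasch \cite[Theorem 10.2]{HP} lowered this order to any number greater than $1$, which was known earlier for the finite-dimensional Ornstein--Uhlenbeck operator \cite{MMS}. He \cite{He} has recently treated $L^p(\ell^q)$.

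The angle cannot be reduced \cite{GMMST,HMM1}. The simplest operators which force it are the Laplacians with drift
\[
\cD_v=-\partial_x^2-v\partial_x\quad\text{on }L^2(\R,e^{vx}dx),\qquad v>0,
\]
whose $L^p$ spectra are parabolic regions inscribed in $\bS_{\phi_p^*}$; see \cite{HMM2,MOV} for their multipliers. Two questions arise. How much boundary regularity does a universal theorem need, and what survives with less? And is every multiplier that is uniformly bounded for the operators $\cD_v$ universal? We answer the first question completely in the H\"older scale, and the second in the negative.

\subsection*{Main result}
Write $d(z)=\phi_p^*-|\arg z|$. For $0\le J<1$, let $\Lambda^J$ be the Banach space of holomorphic functions on $\bS_{\phi_p^*}$ such that
\[
\|m\|_J=\sup_{\lambda>0}|m(\lambda)|+\sup_{z\in\bS_{\phi_p^*}}d(z)^{1-J}|zm'(z)|<\infty .
\]
The value $m(0)$ is prescribed separately, and is $0$ unless stated otherwise. For $J>0$, by the Hardy--Littlewood theorem, $\Lambda^J$ consists of the $m\in H^\infty(\bS_{\phi_p^*})$ for which $x\mapsto m(e^{x\pm i\phi_p^*})$ is H\"older continuous of order $J$ on $\R$. The Bloch space $\Lambda^0$ contains $H^\infty(\bS_{\phi_p^*})$. We denote the Lorentz spaces by $L^{p,r}$ and set
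\[
\sigma(p,r)=\frac1r-\frac1{2p}-\frac14 .
\]

\begin{theorem}[Multiplier theorem]\label{t:main}
Let $1<p<2$, $p\le r\le\infty$ and $0\le J<1$.
\begin{itemize}
\item[(i)] If $J>\sigma(p,r)$, then for every generator $\cA$ and every $m\in\Lambda^J$,
\[
\|m(\cA)f\|_{p,r}\le C(p,r,J)\,(\|m\|_J+|m(0)|)\,\|f\|_p,\qquad f\in L^p\cap L^2 .
\]
\item[(ii)] If $J\le\sigma(p,r)$, there are a generator $\cA$ of a sub-Markovian diffusion semigroup and $m\in\Lambda^J$ such that $m(\cA)$ is not bounded from $L^p$ to $L^{p,r}$.
\end{itemize}
\end{theorem}

By duality, for $p>2$ and $1\le a\le p$, the universal estimate from $L^{p,a}$ to $L^p$ holds exactly when $J>\frac14+\frac1{2p}-\frac1a$. The failure of Theorem~\ref{t:main} at equality is invisible to the Laplacians with drift.

\begin{theorem}\label{t:drift}
Let $1<p<\infty$, $p\neq2$, and $J_p=\frac12|\frac1p-\frac12|$. Then
\[
\sup_{v>0}\|m(\cD_v)\|_{L^p\to L^p}\le C(p)\|m\|_{J_p},\qquad m\in\Lambda^{J_p}.
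\]
\end{theorem}

\subsection*{Consequences of the multiplier theorem}
Take first $r=p$. For $p\ne2$, all functions in $\Lambda^J$ are universal $L^p$ multipliers if and only if $J>J_p$. Since $J_p<1/4$, the Sobolev embedding shows that this contains the boundedness assertions of \cite[Theorem 1]{CD} and \cite[Theorem 10.2]{HP}. At the other end of the scale we obtain a calculus for the whole algebra $H^\infty$ of the critical sector.

\begin{corollary}\label{c:hinf}
Let $1<p<2$ and $r>4p/(p+2)$. Then $m(\cA):L^p\to L^{p,r}$ is bounded for every generator and every $m\in H^\infty(\bS_{\phi_p^*})$. This is false for $p\le r<4p/(p+2)$.
\end{corollary}

Note that $4p/(p+2)<2$, so the conclusion is stronger than weak type $(p,p)$. The negative part follows from Theorem~\ref{t:main}(ii), because $\Lambda^J\subset H^\infty$ for $J>0$. Theorems~\ref{t:main}(ii) and~\ref{t:drift} together answer the second question.

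\begin{corollary}
For each $p\in(1,\infty)\setminus\{2\}$ there is $m\in\Lambda^{J_p}$ such that the operators $m(\cD_v)$, $v>0$, are uniformly bounded on $L^p$, but $m$ is not a universal $L^p$ multiplier.
\end{corollary}

We do not decide the single case $r=4p/(p+2)$ of Corollary~\ref{c:hinf}: our example there lies in $\Lambda^0$ and is not shown to be bounded. Unlike \cite{CD}, we do not track the dependence of the constants on $p$.

\subsection*{Outline of the proof}
Part (i) rests on a heat-flow inequality in the spirit of Bakry \cite{Ba} and \cite{CD}. We let a function evolve in complex time and a weight evolve in real time, and show that a weighted $L^2$ norm decreases. (Fixed weights were considered in \cite{DKP}.) Slightly inside the sector of analyticity the time of the weight can be chosen freely in an interval, and averaging over that interval produces the decisive gain. A commutator estimate then gives both the Lorentz bound and an analogue of the Burkholder--Rosenthal inequality \cite{Bu}, which sums the spectral scales.

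For part (ii) we add a transverse diffusion to a family of Laplacians with drift. It widens a Gaussian wave packet in critical complex time with no loss of $L^p$ norm. One wave packet can therefore be nearly extremal at many time scales. Gaussians play a similar extremal role in complex hypercontractivity \cite{Ep}.

\subsection*{Organization of the paper}
Section~\ref{s:prep} collects known results and reductions. Section~\ref{s:mult} deduces Theorem~\ref{t:main}(i) from two propositions. The tools for these are developed in Section~\ref{s:flow}, and the propositions are proved in Section~\ref{s:props}. Sections~\ref{s:counter} and~\ref{s:drift} contain the proofs of Theorem~\ref{t:main}(ii) and Theorem~\ref{t:drift}.

\section{Preparation}\label{s:prep}

From now on $1<p<2$, and
\[
q=\frac p{p-1},\quad \alpha=\frac2p-1,\quad \kappa=\frac2\alpha,\quad \theta=\phi_p^*,\quad \phi=\frac\pi2-\theta .
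\]
Thus $\sin\theta=\cos\phi=\alpha$ and $1/q+1/\kappa=1/2$. Since $\sigma(p,2)<0$ and $L^{p,2}\subset L^{p,r}$ for $r\ge2$, we may assume $p\le r\le2$. We put
\[
a=\frac r{r-1}\in[2,q],\qquad \sigma=\sigma(p,r)=\frac12-\frac1a-\frac\alpha4\in\Big[-\frac\alpha4,\frac\alpha4\Big].
\]
We use $\|f\|_{p,r}=\|t^{1/p}f^*(t)\|_{L^r(dt/t)}$ and $\hat b(\xi)=\int b(t)e^{-it\xi}dt$. Constants in $\lesssim$ may depend on $p,r,J$ and on fixed auxiliary parameters, but never on the generator.

We need the following known results.
\begin{itemize}
\item[(a)] For $1<k<\infty$, $T_z$ is a contraction on $L^k$ if $|\arg z|\le\pi/2-\phi_k^*$; see \cite{LP,Kr} and \cite[Proposition 3]{CD}.
\item[(b)] By \cite[Theorem 1]{CD}, if $m$ is holomorphic near $\overline\bS_\theta\setminus\{0\}$, then
$\|m(\cA)\|_q\lesssim\sum_{k=0}^2\sup_{\bS_\theta}|(z\partial_z)^km|$.
\item[(c)] Let $\cA$ be injective, and let $\psi\neq0$ be holomorphic in a sector larger than $\bS_\theta$, with polynomial decay at $0$ and $\infty$. By \cite[Theorem 1]{CD}, \cite[Corollary 6.7]{CDMY} and duality,
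$\|(\int_0^\infty|\psi(t\cA)g|^2dt/t)^{1/2}\|_q\sim\|g\|_q$.
\end{itemize}
There is $\e_0=\e_0(p)\in(0,\phi)$ such that
\begin{equation}\label{e:res}
\|(z-\cA)^{-1}g\|_{q,a}\lesssim\e^{-2}|z|^{-1}\|g\|_{q,a},\qquad |\arg z|=\theta+\e,\quad0<\e\le\e_0 .
\end{equation}
Indeed, (a) bounds the resolvent by $C/(\e|z|)$ on $L^{q\pm c\e}$, and Marcinkiewicz interpolation costs another factor $1/\e$.

\subsection*{Reduction to finite spaces}
It suffices to prove Theorem~\ref{t:main}(i) when $\Omega$ is finite and $\cA=c(I-T)$, where $c>0$ and $T$ is self-adjoint with norm less than $1$ on $L^1$ and $L^\infty$.

To see this, consider $B=\e I+k(I-T_{1/k})$. Let $E$ be the conditional expectation associated with finitely many disjoint sets of finite measure. The compression $EBE$ to the range of $E$ has the required form. As the sets are refined and enlarged, $m(EBE)E\to m(B)$ strongly on $L^2$, by polynomial approximation of $m$ on $[\e,\e+2k]$. Next, $m(B)\to m(\cA+\e)$ strongly as $k\to\infty$. Finally, $m(\cA+\e)(I-P_0)\to m(\cA)(I-P_0)$ strongly as $\e\to0$. Here $P_0=\lim_{t\to\infty}T_t$ is the projection onto the kernel of $\cA$, and it is a contraction on $L^p$. The estimate survives these limits by Fatou's lemma.

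Until the end of Section~\ref{s:props} we assume that $\cA$ has this form; then so does $t\cA$ for $t>0$. Let $\bA=c(I-|T|)$, where $|T|$ is the matrix of absolute values. Set
\[
\bT_t=e^{-t\bA},\qquad R_t=(I+t\cA)^{-1},\qquad \bR_t=(I+t\bA)^{-1}.
\]
The operators $\bT_t,\bR_t$ are symmetric and sub-Markovian, and $\bR_t$ dominates $R_t$ entrywise. Writing $c\,\nu(x)T_{xy}=c_{xy}\omega_{xy}$ with $c_{xy}\ge0$ and $|\omega_{xy}|=1$, we have
\begin{equation}\label{e:form}
\langle\cA f,g\rangle=\frac12\sum_{x,y}c_{xy}(f_x-\omega_{xy}f_y)\overline{(g_x-\omega_{xy}g_y)}+\sum_xk_xf_x\overline{g_x},
\end{equation}
where $k_x\ge0$. The same formula with all $\omega_{xy}=1$ holds for $\bA$.

\subsection*{Decomposition of the multiplier}
Fix $\eta\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\mathbb Z}\eta(2^{-j}t)=1$ for $t>0$. For $s\ge1$, let $\cE_s$ be the set of functions $m(z)=\mu(\log z)$, where $\mu$ is entire, $|\mu|\le1$ on the strip $|\Im\zeta|\le\theta$, and the Fourier spectrum of $\mu|_\R$ lies in $[s/4,2s]$ or in $[-2s,-s/4]$. We call this the spectrum of $m$. The class $\cE_s$ is invariant under dilations.

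\begin{lemma}\label{l:dec}
\textup{(i)} If $m\in\cE_s$, then on $\overline\bS_\theta\setminus\{0\}$
\[
|(z\partial_z)^km(z)|\lesssim s^ke^{-s\,d(z)/8}\quad(k=0,1,2),\qquad m=z\tilde m'\ \text{ with }\ |\tilde m|\lesssim s^{-1}.
\]
\textup{(ii)} If $\|m\|_J\le1$, then $m=m_0+C\sum_{j\ge1}2^{-jJ}(m_j^++m_j^-)$. Here $m_0$ is holomorphic with $|m_0|\lesssim1$ on $\bS_\pi$, and $m_j^\pm\in\cE_{2^j}$ has spectrum in $\pm[2^{j-1},2^{j+1}]$.
\end{lemma}

\begin{proof}
(i) Suppose the spectrum is positive. Take $\eta_0\in C_c^\infty(\frac15,3)$ equal to $1$ near $[\frac14,2]$. For $y\ge-\theta$ and $k=-1,0,1,2$, the function $\mu^{(k)}(\cdot+iy)$ is the convolution of $\mu(\cdot-i\theta)$ with the kernel whose Fourier transform is $(i\xi)^ke^{-\xi(y+\theta)}\eta_0(\xi/s)$. For $k=-1$ this defines an antiderivative. The kernel has $L^1$ norm $\lesssim s^ke^{-s(y+\theta)/8}$.

(ii) Let $\mu=m\circ\exp$. Let $\mu_j^\pm$ be obtained from $\mu$ by the Fourier multiplier $\eta(\pm2^{-j}\xi)$ on horizontal lines. For $|y|\le(1-2^{-j})\theta$,
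\[
\|\mu_j^\pm(\cdot+iy)\|_\infty\lesssim2^{-j}\|\mu'(\cdot+iy)\|_\infty\lesssim2^{-jJ}.
\]
Since $\mu_j^\pm$ has exponential type at most $2^{j+1}$, the bound extends to $|y|\le\theta$. By (i) the series converges uniformly on smaller strips. The remainder is bounded on $\R$ and has spectrum in $[-2,2]$, so it is bounded on every horizontal strip.
\end{proof}

\section{Local estimate and proof of the multiplier theorem}\label{s:mult}

Fix $\delta\in(0,\frac14)$ and an integer $N\ge1/\delta$, and put
\[
\psi(z)=z^{N+3}e^{-3z},\qquad\psi_0(z)=\frac z{(1+z)^2}.
\]
The first proposition treats one spectral scale and the second sums the scales. Both are proved in Section~\ref{s:props}.

\begin{proposition}[Local estimate]\label{p:local}
If $m\in\cE_s$, then
\[
\|\psi(\cA)m(\cA)g\|_q\lesssim s^{\sigma+2\delta}\|\psi_0(\cA)g\|_{q,a}.
\]
\end{proposition}

\begin{proposition}\label{p:glue}
If $M\ge1$, then
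\[
\|\cA^{\pm iM}g\|_q\lesssim\|g\|_q+M^2e^{\theta M}\Big(\int_0^\infty\|\psi(t\cA)g\|_q^q\,\frac{dt}t\Big)^{1/q}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
We first observe that
\begin{equation}\label{e:besov}
\Big(\int_0^\infty\|\psi_0(t\cA)g\|_{q,a}^q\,\frac{dt}t\Big)^{1/q}\lesssim\|g\|_{q,a}.
\end{equation}
The map $g\mapsto\psi_0(t\cA)g=(R_t-R_t^2)g$ is bounded from $L^k(\nu)$ to $L^k(\nu\otimes dt/t)$ for $k=2$ and $k=\infty$. Hence it is bounded between the corresponding spaces $L^{q,a}$. Now write $\|F\|_{q,a}^a\sim\int_0^\infty\lambda^{a-1}\nu(|F|>\lambda)^{a/q}d\lambda$ and apply Minkowski's inequality in $L^{q/a}(dt/t)$. This gives \eqref{e:besov}.

Let $m\in\cE_s$ have spectrum in $\pm[s/2,2s]$. We claim that
\begin{equation}\label{e:block}
\|m(\cA)g\|_q\lesssim s^{\sigma+3\delta}\|g\|_{q,a}.
\end{equation}
By (b) and Lemma~\ref{l:dec} we may assume that $s$ is so large that $M=3\theta^{-1}\log s$ lies in $[1,s/4]$. Write
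\[
m(z)=e^{-\theta M}z^{\pm iM}m_1(z).
\]
The spectrum of $m_1$ lies in $\pm[s/4,2s]$. Hence its supremum on the sector is its supremum on the ray $\arg z=\mp\theta$, where $|m_1|=|m|$. Thus $m_1\in\cE_s$.

Apply Proposition~\ref{p:glue} to $m_1(\cA)g$. By (b), $\|m_1(\cA)g\|_q\lesssim s^2\|g\|_q$. The integral is estimated by Proposition~\ref{p:local}, applied to $t\cA$ and $m_1(\cdot/t)$, and by \eqref{e:besov}. We obtain
\[
\|m(\cA)g\|_q\lesssim s^{-1}\|g\|_q+(\log s)^2s^{\sigma+2\delta}\|g\|_{q,a},
\]
which gives \eqref{e:block}.

Choose $\delta$ so that $\sigma+3\delta<J$. By Lemma~\ref{l:dec}(ii), \eqref{e:block} and (b), we have $\|m(\cA)g\|_q\lesssim\|m\|_J\|g\|_{q,a}$ for all $m\in\Lambda^J$. Since $\Lambda^J$ is invariant under $m\mapsto\overline{m(\bar z)}$, the theorem follows by duality.
\end{proof}

\section{Heat flow and commutators}\label{s:flow}

\begin{lemma}\label{l:flow}
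Let $z\in\C$ and $\tau>0$ satisfy
\begin{equation}\label{e:cond}
\alpha(|z|^2+\tau^2)\le2\tau\Re z .
\end{equation}
Then, for all $g:\Omega\to\C$ and $\rho:\Omega\to(0,\infty)$,
\[
\int|T_zg|^2\rho^\alpha\,d\nu\le\int|g|^2(\bT_\tau\rho)^\alpha\,d\nu .
\]
\end{lemma}

\begin{proof}
Condition \eqref{e:cond} is invariant under $z\mapsto\bar z$. By duality it is therefore enough to show that $\Phi(t)=\int|u|^2h^{-\alpha}d\nu$ is nonincreasing, where $u=T_{tz}f$ and $h=\bT_{t\tau}\rho$. We have
\[
-\Phi'(t)=2\Re\big(z\langle\cA u,uh^{-\alpha}\rangle\big)-\alpha\tau\langle\bA h,|u|^2h^{-1-\alpha}\rangle .
\]
Insert \eqref{e:form}. The terms with $k_x$ carry the factor $2\Re z-\alpha\tau$, which is nonnegative by \eqref{e:cond}.

For a pair $(x,y)$, let $U$ and $H$ be the affine functions on $[0,1]$ that go from $\omega_{xy}u_y$ to $u_x$ and from $h_y$ to $h_x$, respectively. Since $U'$ and $H'$ are constant, the pair contributes $c_{xy}/2$ times
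\[
\int_0^1\Big[2\Re\big(zU'\overline{(UH^{-\alpha})'}\big)-\alpha\tau H'(|U|^2H^{-1-\alpha})'\Big].
\]
With $\zeta_1=U'$ and $\zeta_2=UH'/H$, the integrand equals
\[
H^{-\alpha}\Big[2(\Re z)|\zeta_1|^2-2\alpha\Re\big((z+\tau)\zeta_1\bar\zeta_2\big)+\alpha(1+\alpha)\tau|\zeta_2|^2\Big].
\]
This Hermitian form is nonnegative when $\alpha|z+\tau|^2\le2(1+\alpha)\tau\Re z$, which is \eqref{e:cond}.
\end{proof}

Condition \eqref{e:cond} holds for $z=te^{\pm i\phi}$ and $\tau=t$. For $z=te^{\pm i\phi}+1$ it reads $\alpha(\tau-t)^2+2\alpha^2t+\alpha\le2\tau$. Hence it also holds when
\begin{equation}\label{e:range}
z=te^{\pm i\phi}+1,\qquad t\le\tau\le t+\sqrt{(1-\alpha^2)t},\qquad(1-\alpha^2)t\ge1 .
\end{equation}

Let $\varpi_t$ be the symmetric measure on $\Omega\times\Omega$ with masses $\nu(x)(\bR_t)_{xy}$. Its marginals are at most $\nu$. For $\chi:\Omega\to\R$ put $\nabla\chi(x,y)=|\chi_x-\chi_y|$. If $w\ge0$ and $\varphi\ge0$, then
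\begin{equation}\label{e:dir}
\langle(I-\bR_t)w,\varphi(w)\rangle\ge\frac12\int(w_x-w_y)\big(\varphi(w_x)-\varphi(w_y)\big)\,d\varpi_t .
\end{equation}

\begin{lemma}\label{l:comm}
Let $0<\e\le\e_0$. Let $F$ be holomorphic near $\overline\bS_{\theta+\e}\setminus\{0\}$, with $|F(z)|\le B|z|^2(1+|z|)^{-4}$ on that set. If $(k,b)$ is $(\kappa,q)$ or $(\infty,2)$, then
\[
\|\chi F(\cA)g\|_2\le\|F\|_{L^\infty(\R_+)}\|\chi g\|_2+C\e^{-2}B\,\|\nabla\chi\|_{L^{\kappa,k}(\varpi_1)}\|g\|_{q,b}.
\]
\end{lemma}

\begin{proof}
We must estimate $[\chi,F(\cA)]g$. By the Cauchy--Schwarz and H\"older inequalities,
\[
\|[\chi,R_1]g\|_2^2\le\int(\nabla\chi)^2|g_y|^2\,d\varpi_1\lesssim\|\nabla\chi\|_{L^{\kappa,k}(\varpi_1)}^2\|g\|_{q,b}^2 .
\]
Moreover,
\[
[\chi,(z-\cA)^{-1}]=-V_z[\chi,R_1]V_z,\qquad V_z=(1+z)(z-\cA)^{-1}-I .
\]
On $\partial\bS_{\theta+\e}$ the norm of $V_z$ is $\lesssim1+|z|^{-1}$ on $L^2$. By \eqref{e:res} it is $\lesssim\e^{-2}(1+|z|^{-1})$ on $L^{q,b}$. Insert these bounds into the Cauchy integral for $F(\cA)$.
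\end{proof}

The next lemma adapts the truncation argument used for elliptic equations with $L^1$ data \cite{BG}.

\begin{lemma}\label{l:flux}
If $h>0$, $\rho\ge0$, $\bA h\le\rho$ and $\|\rho\|_1=1$, then $\|\nabla(h^{1/\kappa})\|_{L^{\kappa,\infty}(\varpi_1)}\lesssim1$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$. Let $w=\lambda^{-\kappa}h$ and $\varphi(t)=1-(1+t)^{\alpha-1}\in[0,1]$. Since $(I-\bR_1)h=\bR_1\bA h\le\bR_1\rho$, the left side of \eqref{e:dir} with $t=1$ is at most $\lambda^{-\kappa}$. By the Cauchy--Schwarz inequality,
\[
(w_x-w_y)\big(\varphi(w_x)-\varphi(w_y)\big)\ge\Big(\int_{w_y}^{w_x}\sqrt{\varphi'}\Big)^2=c\,\big|(1+w_x)^{1/\kappa}-(1+w_y)^{1/\kappa}\big|^2 .
\]
Because $0\le(1+t)^{1/\kappa}-t^{1/\kappa}\le1$, the right side is at least $c$ where $\nabla(h^{1/\kappa})>2\lambda$. So that set has measure $\lesssim\lambda^{-\kappa}$.
\end{proof}

\section{Proofs of Propositions~\ref{p:local} and~\ref{p:glue}}\label{s:props}

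Let $S_t$ denote either $T_{te^{i\phi}}$ or $T_{te^{-i\phi}}$.

\begin{lemma}\label{l:time}
Let $s\ge s_0(p)$. If $b$ is continuous, supported in $[s,4s]$, and $\|\hat b\|_\infty\le1$, then
\[
\Big\|\cA^NT_2\int b(t)S_tg\,dt\Big\|_q\lesssim s^{\sigma+2\delta}\|g\|_{q,a}.
\]
\end{lemma}

\begin{proof}
The exponent $\sigma$ is affine in $1/a$. By duality and H\"older's inequality between $L^p$ and $L^{p,2}$, it suffices to treat $a=q$, where $\sigma=\alpha/4$, and $a=2$, where $\sigma=-\alpha/4$.

Let $t_0=s^\delta\le s/2$. The operator in question is $(T_1S_{s/2})\,B\,G$, where
\[
B=\int_0^\infty b(t+s/2+t_0)S_t\,dt,\qquad G=\cA^NT_1S_{t_0}.
\]
Recall that $\|y\|_q^2=\sup\int|y|^2\rho^\alpha d\nu$, the supremum being over $\rho>0$ with $\|\rho\|_1=1$. Fix such a $\rho$ and put
\[
h=\int_0^\infty e^{-\tau/s}\,\bT_\tau\rho\,d\tau,\qquad\chi=h^{\alpha/2}=h^{1/\kappa}.
\]
Then $\bA h\le\rho$, $\bT_th\le e^{t/s}h$ and $\|\chi\|_\kappa\le s^{\alpha/2}$. We estimate the three factors in turn.

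Let $I$ be the interval of values of $\tau$ in \eqref{e:range} with $t=s/2$. Then $|I|\sim\sqrt s$ and $I\subset[0,s]$. Average Lemma~\ref{l:flow} over $\tau\in I$ and use the concavity of $t\mapsto t^\alpha$:
\begin{equation}\label{e:one}
\int|T_1S_{s/2}y|^2\rho^\alpha d\nu\le\int|y|^2\Big(\frac1{|I|}\int_I\bT_\tau\rho\,d\tau\Big)^\alpha d\nu\lesssim s^{-\alpha/2}\|\chi y\|_2^2 .
\end{equation}

By Lemma~\ref{l:flow} with weight $h$, the operators $e^{-\alpha t/(2s)}S_t$ form a contraction semigroup on the Hilbert space $L^2(h^\alpha\nu)$. By von Neumann's inequality, the norm of $B$ on this space is at most the supremum norm of the Fourier transform of $e^{\alpha t/(2s)}b(t+s/2+t_0)$. On $[0,4s]$ the exponential agrees with a function whose Fourier transform has $L^1$ norm $O(1)$. Therefore
\begin{equation}\label{e:two}
\|\chi By\|_2\lesssim\|\chi y\|_2 .
\end{equation}

By (a), $\|Gg\|_q\lesssim\|g\|_q$, so $\|\chi Gg\|_2\lesssim s^{\alpha/2}\|g\|_q$. Together with \eqref{e:one} and \eqref{e:two}, this settles the case $a=q$.

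For $a=2$, write $G=F(\cA)$ with $F(z)=z^Ne^{-z}\exp(-t_0e^{\pm i\phi}z)$. Let $\e=c/t_0$ with $c=c(p)$ small. On $\bS_{\theta+\e}$ we have $|\exp(-t_0e^{\pm i\phi}z)|\le e^{c|z|}$, so $|F(z)|\lesssim|z|^2(1+|z|)^{-4}$ there. Also $\|F\|_{L^\infty(\R_+)}\lesssim t_0^{-N}\le s^{-1}$. Lemmas~\ref{l:comm} and~\ref{l:flux} give
\[
\|\chi Gg\|_2\lesssim s^{-1+\alpha/2}\|g\|_q+t_0^2\|g\|_{q,2}\lesssim s^{2\delta}\|g\|_{q,2}.
\]
Combine this with \eqref{e:one} and \eqref{e:two}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:local}]
Put $\psi_1(z)=z^2(1+z)^2e^{-z}$ and $F=\psi_1m$, so that
\[
\psi(\cA)m(\cA)=\cA^NT_2F(\cA)\psi_0(\cA).
\]
Let $F_\pm(x)=F(xe^{\pm i\theta})$ for $x>0$, and $F_\pm(x)=0$ for $x\le0$. For $\lambda,x>0$,
\[
\frac1{\lambda-xe^{\pm i\theta}}=e^{\pm i\phi}\int_0^\infty\exp(-te^{\pm i\phi}\lambda)\,e^{\pm itx}\,dt .
\]
Hence Cauchy's formula on $\partial\bS_\theta$ gives
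\[
F(\cA)=\sum_\pm\int_0^\infty b_\pm(t)\,T_{te^{\pm i\phi}}\,dt,\qquad b_\pm(t)=\frac1{2\pi}\widehat{F_\pm}(\mp t).
\]

By Lemma~\ref{l:dec}(i), $F_\pm$ is Lipschitz with constant $\lesssim s$. By the same lemma, $F_\pm=U'+V$ with $U,V$ of norm $\lesssim1/s$ in $L^1\cap L^\infty$: take $U(x)=x(\psi_1\tilde m)(xe^{\pm i\theta})$ for $x>0$. Let $b_k(t)=b_\pm(t)\eta(2^{-k}t)$. Up to a reflection, $\hat b_k$ is the convolution of $F_\pm$ with a Schwartz function of mean zero at scale $2^{-k}$. The two properties of $F_\pm$ therefore give
\[
\|\hat b_k\|_\infty\lesssim\min(s2^{-k},2^ks^{-1}),\qquad k\ge0 .
\]
Fix $k_0$ with $2^{k_0-1}\ge s_0$. By Lemma~\ref{l:time}, the terms with $k\ge k_0$ contribute at most
\[
C\sum_k\min(s2^{-k},2^ks^{-1})\,2^{k(\sigma+2\delta)}\lesssim s^{\sigma+2\delta}
\]
to the norm of $\cA^NT_2F(\cA):L^{q,a}\to L^q$, because $|\sigma+2\delta|<1$. The remaining part of $b_\pm$ is supported in $[0,2^{k_0}]$ and has size $O(1/s)$. By (a), it contributes $O(1/s)$.
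\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:glue}]
Let $g_t=\psi(t\cA)g$ and $F(z)=z^{\pm iM}\psi(z)$. Apply (c) with the function $\psi(z)^2/(1+z)$:
\[
\|\cA^{\pm iM}g\|_q^2\lesssim\sup_w\int_0^\infty\!\!\int|R_tF(t\cA)g_t|^2\,w\,d\nu\,\frac{dt}t ,
\]
where $w\ge0$ and $\|w\|_{\kappa/2}=1$. Put $w_t=\bR_tw$ and $\chi_t=w_t^{1/2}$. Since $|R_ty|^2\le\bR_t|y|^2$, the inner integral is at most $\|\chi_tF(t\cA)g_t\|_2^2$. By Lemma~\ref{l:comm}, applied to $t\cA$ with $\e=\e_0/M$,
\[
\|\chi_tF(t\cA)g_t\|_2\lesssim\|\chi_tg_t\|_2+M^2e^{\theta M}\|\nabla\chi_t\|_{L^\kappa(\varpi_t)}\|g_t\|_q .
\]
As $\kappa/2>1$, the maximal ergodic theorem gives $\|\sup_tw_t\|_{\kappa/2}\lesssim1$. Hence, by (c), $\int_0^\infty\|\chi_tg_t\|_2^2\,dt/t\lesssim\|g\|_q^2$.

For the second term, by H\"older's inequality in $t$, it remains to show that
\begin{equation}\label{e:cot}
\int_0^\infty\|\nabla\chi_t\|_{L^\kappa(\varpi_t)}^\kappa\,\frac{dt}t\lesssim1 .
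\end{equation}
We have $-t\partial_tw_t=(I-\bR_t)w_t$. Also $(x^2-y^2)(x^{\kappa-2}-y^{\kappa-2})\gtrsim|x-y|^\kappa$ for $x,y\ge0$, since $\kappa>2$. Thus \eqref{e:dir} gives
\[
-t\frac d{dt}\int w_t^{\kappa/2}d\nu=\frac\kappa2\langle(I-\bR_t)w_t,w_t^{\kappa/2-1}\rangle\gtrsim\|\nabla\chi_t\|_{L^\kappa(\varpi_t)}^\kappa .
\]
Integration against $dt/t$ proves \eqref{e:cot}.
\end{proof}

\section{Proof of Theorem~\ref{t:main}(ii)}\label{s:counter}

Since $\Lambda^\sigma\subset\Lambda^J$ for $J\le\sigma$, we may assume $J=\sigma\ge0$. Put
\[
\gamma=\frac{\sin\phi}2,\qquad\beta=\frac{1+e^{-i\phi}}2=\frac1p-i\gamma .
\]
Then
\begin{equation}\label{e:beta}
e^{i\phi}(2\beta-1)=1,\quad e^{i\phi}\beta=\bar\beta,\quad e^{i\phi}\beta^2=\frac1p,\quad e^{i\phi}\beta(1-\beta)=i\gamma .
\end{equation}
Let $\Omega=\R\times(0,\infty)\times(1,2)\times(\R/2\pi\mathbb Z)$, with coordinates $(x,y,\lambda,\vartheta)$ and measure $d\nu=e^x\,dx\,dy\,d\lambda\,d\vartheta/2\pi$. For $K\ge1$ consider the vector fields
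\[
X=\partial_x+\lambda^{-1}\partial_y,\qquad Y=\sqrt K\,\partial_y+\frac1{2\sqrt K}\big(y^{-1}\partial_\lambda+\gamma\,\partial_\vartheta\big).
\]
Let $\cA_K$ be the Friedrichs extension of $-\lambda(X^2+X)-Y^2$ from $C_c^\infty(\Omega)$. Its form is the closure of $\int(\lambda|Xf|^2+|Yf|^2)\,d\nu$. This is a Dirichlet form, so $\cA_K$ generates a symmetric sub-Markovian diffusion semigroup. Write $S_t=\exp(-te^{i\phi}\cA_K)$.

\begin{proposition}\label{p:counter}
There is $C_1=C_1(p)\ge1$ such that, for every integer $L\ge1$ and $K=C_1L$,
\[
\mathcal C_K:=\sup_{\|m\|_\sigma\le1}\|m(\cA_K)\|_{L^p\to L^{p,r}}\gtrsim L^{1/r-\alpha/4}.
\]
\end{proposition}

This implies the theorem. Indeed, $1/r>\alpha/4$. Let $\cA$ be the direct sum of the operators $\cA_{C_1L}$. Convergence in $\Lambda^\sigma$ implies convergence of $m(\cA)$ in norm on $L^2$. So if every $m(\cA)$ were bounded from $L^p$ to $L^{p,r}$, the closed graph theorem would give $\sup_L\mathcal C_{C_1L}<\infty$.

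We prove the proposition with $K,L$ fixed and a parameter $n\to\infty$. Constants in $O(\cdot)$ may depend on $K$ and $L$. Those in $\lesssim$, $\gtrsim$ and $\sim$ do not, once $n$ is large.

\subsection*{The wave packet}
The function
\[
\varphi(t,\xi)=t^{-\bar\beta/2}\exp\Big(-\frac{\xi^2}{4pKt}\Big)
\]
has constant norm in $L^p(d\xi)$. With $Y_0=\sqrt K\partial_\xi+\frac{i\gamma\xi}{2\sqrt K\,t}$ we have $Y_0\varphi=-\frac{\beta\xi}{2\sqrt K\,t}\varphi$. Hence, by \eqref{e:beta},
\begin{equation}\label{e:gauss}
e^{i\phi}Y_0^2\varphi=\Big(-\frac{\bar\beta}{2t}+\frac{\xi^2}{4pKt^2}\Big)\varphi=\partial_t\varphi .
\end{equation}
Take $\omega_0\in C_c^\infty(-1,1)$ with $0\le\omega_0\le1$ and $\omega_0=1$ on $[-\frac12,\frac12]$. For $n\le t\le2^{L+2}n$ and $\xi=y-t$, define
\[
\omega=\omega_0\Big(\frac{x-\lambda(t+\xi)}n\Big)\,\omega_0\Big(\frac{2\xi}n\Big)\,\omega_0(4\lambda-6),\qquad
F(t)=e^{-\beta x+i\vartheta-i\gamma\lambda t}\,\varphi(t,\xi)\,\omega .
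\]
Then $F(t)\in C_c^\infty(\Omega)$ and $\|F(t)\|_p\sim\cN:=(n\sqrt K)^{1/p}$.

\begin{lemma}\label{l:packet}
Let $f=(I+\cA_K)^2(\lambda^{-1}F(n))$ and $u(t)=S_t\psi_0(\cA_K)f$. Then $\|f\|_p\lesssim\cN$, and for $0\le t\le2^{L+1}n$,
\[
\|u(t)-\beta(1-\beta)F(n+t)\|_p\lesssim\big(L/K+O(n^{-1/2})\big)\,\cN .
\]
\end{lemma}

\begin{proof}
Consider functions $e^{-\beta x+i\vartheta-i\gamma\lambda t}\,W(t,x,\xi,\lambda)$. Their norm in $L^p(\nu)$ is the norm of $W$ for Lebesgue measure. On $W$, the field $X$ acts as $\tilde X-\beta$, where $\tilde X=\partial_x+\lambda^{-1}\partial_\xi$. The field $Y$ acts as
\[
\tilde Y=\sqrt K\partial_\xi+\frac{\partial_\lambda+i\gamma\xi}{2\sqrt K(t+\xi)}=Y_0+Y_1,\qquad
Y_1=\frac{\partial_\lambda-i\gamma\xi^2/t}{2\sqrt K(t+\xi)} .
\]
Therefore, by \eqref{e:beta},
\begin{align}
\cA_K\quad&\text{acts as}\quad\lambda\beta(1-\beta)+\lambda e^{-i\phi}\tilde X-\lambda\tilde X^2-\tilde Y^2,\label{e:actA}\\
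\partial_t+e^{i\phi}\cA_K\quad&\text{acts as}\quad\partial_t+\lambda\partial_x-e^{i\phi}\lambda\tilde X^2-e^{i\phi}\tilde Y^2 .\label{e:actP}
\end{align}

Say that $W$ has \emph{order $k$} if it is supported in the support of $\omega$ and, for all $i,j,l\ge0$ and some $c=c(K,L)>0$,
\[
\partial_x^i\partial_\xi^j\partial_\lambda^lW=O\big(n^{-k-i-j/2-1/(2p)}e^{-c\xi^2/n}\big).
\]
Such a function has $L^p$ norm $O(n^{-k}\cN)$. The function $\varphi\omega$ has order $0$. The operators $\tilde X$ and $Y_0$ raise the order by $1/2$, and $Y_1$ raises it by $1$, because $t+\xi\ge n/2$ on the support. Each derivative of $\omega$ in $x$ or $\xi$ is $O(1/n)$. Hence, up to terms of order $3/2$,
\[
\tilde X^2(\varphi\omega)=\lambda^{-2}\omega\,\partial_\xi^2\varphi,\qquad\tilde Y^2(\varphi\omega)=\omega\,Y_0^2\varphi .
\]
Moreover $(\partial_t+\lambda\partial_x)\omega=0$. By \eqref{e:gauss}, the operator \eqref{e:actP} thus maps $\varphi\omega$ to $-e^{i\phi}\lambda^{-1}\omega\,\partial_\xi^2\varphi$ plus a term of order $3/2$. Consequently
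\[
\|(\partial_t+e^{i\phi}\cA_K)F(t)\|_p\lesssim\Big(\frac1{Kt}+O(n^{-3/2})\Big)\cN .
\]
Since $S_t$ is a contraction on $L^p$, Duhamel's formula gives
\[
\|S_tF(n)-F(n+t)\|_p\lesssim\big(L/K+O(n^{-1/2})\big)\cN .
\]
Finally, \eqref{e:actA} shows that $\|f\|_p\lesssim\cN$. It also shows that $\psi_0(\cA_K)f=\cA_K(\lambda^{-1}F(n))$ differs from $\beta(1-\beta)F(n)$ by $O(n^{-1/2}\cN)$ in $L^p$.
\end{proof}

For $n\le t\le 2^{L+2}n$ let
\[
E_t=\big\{|y-t|\le\sqrt{Kt},\ \ |x-\lambda y|\le n/2,\ \ |\lambda-\tfrac32|\le\tfrac18\big\}.
\]
For large $n$ we have $|F(t)|\sim e^{-x/p}t^{-1/(2p)}$ on $E_t$. Therefore
\[
\|e^{-x/q}1_{E_t}\|_q\sim(n\sqrt{Kt})^{1/q},\qquad\int_{E_t}|F(t)|e^{-x/q}d\nu\sim\cN\,(n\sqrt{Kt})^{1/q}.
\]
Choose $C_1$ large, depending only on $p$, and let $K=C_1L$. Lemma~\ref{l:packet} and H\"older's inequality then give, for large $n$,
\begin{equation}\label{e:mass}
\int_{E_{n+t}}|u(t)|e^{-x/q}d\nu\gtrsim\cN\big(n\sqrt{K(n+t)}\big)^{1/q},\qquad0\le t\le2^{L+1}n .
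\end{equation}

\subsection*{The multipliers}
For $1\le k\le L$ put $s_k=2^kn$ and $I_k=[\frac54s_k,\frac74s_k]$. Take $\eta_1\in C_c^\infty(1,2)$ equal to $1$ on $[\frac54,\frac74]$, and let $H(w)=\int\eta_1(t)e^{-tw}dt$. For signs $\epsilon_{k,l}$ and an integer $l_0$, define
\[
m(z)=\psi_0(z)\sum_{k=1}^Ls_k^{-\sigma}\sum_{|l|\le l_0}\epsilon_{k,l}\,H(s_ke^{i\phi}z-2\pi il).
\]
For $\Re w\ge0$ we have $|H(w)|+|H'(w)|\lesssim e^{-\Re w}(1+|\Im w|)^{-2}$. On $\bS_\theta$ we have $\Re(e^{i\phi}z)\ge c|z|d(z)$. Hence
\[
|zm'(z)|\lesssim\min(1,|z|)\sum_ks_k^{1-\sigma}e^{-cs_k|z|d(z)}\lesssim d(z)^{\sigma-1}.
\]
For $z>0$, also $|m(z)|\lesssim\sum_kze^{-\alpha s_kz}\lesssim1$. So $\|m\|_\sigma\lesssim1$, uniformly in all the parameters.

We have
\[
m(\cA_K)f=\sum_{k,l}\epsilon_{k,l}\,s_k^{-\sigma}\int_1^2\eta_1(t)u(s_kt)e^{2\pi ilt}dt .
\]
Let $G\ge0$. Average $\int|m(\cA_K)f|\,G\,d\nu$ over the signs, use Khintchine's inequality, and let $l_0\to\infty$. Parseval's identity yields
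\begin{equation}\label{e:square}
\int\Big(\sum_{k=1}^Ls_k^{-2\sigma-1}\int_{I_k}|u(t)|^2dt\Big)^{1/2}G\,d\nu\lesssim\mathcal C_K\,\cN\,\|G\|_{q,a}.
\end{equation}

\subsection*{The lower bound}
Let $B_k=\bigcup_{t\in I_k}E_{n+t}$. For large $n$ these sets are disjoint, and $s_k\le x\le4s_k$ on $B_k$. Put
\[
B=\bigcup_kB_k,\qquad G=e^{-x/q}x^{-1/a}1_B .
\]
Each section of $B$ with $x,\lambda,\vartheta$ fixed has length at most $n$. Hence $\nu(B\cap\{x\le x_0\})\le ne^{x_0}$. It follows that $G^*(ne^{x_0})\le e^{-x_0/q}x_0^{-1/a}$ for $x_0\ge2n$, and that $G^*(ne^{x_0})=0$ for $x_0\ge2^{L+2}n$. Also $G\le e^{-2n/q}(2n)^{-1/a}$. Thus
\begin{equation}\label{e:G}
\|G\|_{q,a}\lesssim n^{1/q}L^{1/a}.
\end{equation}

Each point of $\Omega$ belongs to $E_{n+t}$ for a set of $t\in I_k$ of measure $\lesssim\sqrt{Ks_k}$. Integrate \eqref{e:mass} over $I_k$ and apply the Cauchy--Schwarz inequality in $t$. Since $1/q-1/2=-\alpha/2$, we get
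\[
\int_{B_k}\Big(\int_{I_k}|u(t)|^2dt\Big)^{1/2}e^{-x/q}d\nu\gtrsim\cN\,n^{1/q}s_k\,(Ks_k)^{-\alpha/4}.
\]
So $B_k$ contributes to the left side of \eqref{e:square} at least a constant times
\[
\cN\,n^{1/q}K^{-\alpha/4}\,s_k^{1/2-1/a-\alpha/4-\sigma}=\cN\,n^{1/q}K^{-\alpha/4}.
\]
Summing over $k$ and using \eqref{e:G}, we obtain $\mathcal C_K\gtrsim L^{1-1/a}K^{-\alpha/4}\sim L^{1/r-\alpha/4}$. This proves Proposition~\ref{p:counter}.\qed

\section{Proof of Theorem~\ref{t:drift}}\label{s:drift}

We use the following case of a theorem of Miyachi \cite{Mi}; see also \cite{BB}. Suppose that $M$ is supported in $[-1,1]$ and satisfies
\begin{equation}\label{e:miy}
|M^{(k)}(\xi)|\le B\,|\xi|^{1/p-1/2-2k},\qquad\xi\ne0,\quad k=0,1,2 .
\end{equation}
Then $M$ is a Fourier multiplier of $L^p(\R)$ with norm $\lesssim B$.

By duality we may take $p<2$. Write $J=J_p$, so that $2J=1/p-1/2$, and let $\|m\|_J\le1$. A dilation transforms $\cD_v$ into $v^2\cD_1$, and $\|\cdot\|_J$ is dilation invariant. So we may take $v=1$.

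Conjugation by $e^{x/2}$ turns $\cD_1$ into $-\partial_x^2+\frac14$. Shift the contour in the Fourier inversion formula by $i\alpha/2$. This shows that the isometry $F\mapsto e^{-x/p}F$ of $L^p(\R)$ onto $L^p(e^xdx)$ turns $m(\cD_1)$ into the Fourier multiplier $m(P(\xi))$, where
\[
P(\xi)=\xi^2+i\alpha\xi+\xi_0^2,\qquad\xi_0=\tfrac12\sqrt{1-\alpha^2}.
\]
Since $\tan\arg P(\xi)=\alpha\xi/(\xi^2+\xi_0^2)$, we have $d(P(\xi))\sim\min\{1,(|\xi|-\xi_0)^2\}$. Away from $\pm\xi_0$ the multiplier therefore satisfies Mihlin's condition. We treat a neighbourhood of $\xi_0$; the point $-\xi_0$ is symmetric.

Decompose $m$ by Lemma~\ref{l:dec}. The term $m_0(P(\xi))$ satisfies Mihlin's condition. The functions $M_j(\xi)=2^{-jJ}(m_j^++m_j^-)(P(\xi_0+\xi))$ satisfy
\[
|M_j^{(k)}(\xi)|\lesssim2^{j(k-J)}\exp(-c2^j\xi^2),\qquad|\xi|\le\xi_0,\quad k=0,1,2 .
\]
Fix $l_0$ with $2^{1-l_0}\le\xi_0$. It remains to estimate the multiplier
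\[
\sum_{j\ge1}\sum_{l\ge l_0}\eta(2^l|\xi|)M_j(\xi).
\]
For fixed $j$, the terms with $l\ge j$ add up to a bump function of height $\lesssim2^{-jJ}$ at scale $2^{-j}$. Its multiplier norm is $\lesssim2^{-jJ}$, which is summable.

Group the terms with $l<j$ according to $h=2l-j\in\mathbb Z$:
\[
Q_h(\xi)=\sum_{l\ge l_0,\ l>h}\eta(2^l|\xi|)M_{2l-h}(\xi).
\]
The function $Q_h(2^{-h}\xi)$ is supported in $[-1,1]$. Where $|\xi|\sim2^{h-l}$, its $k$-th derivative is bounded by a constant times
\[
2^{-hk}\,2^{(2l-h)(k-J)}\exp(-c2^{-h})\sim2^{-hJ}\exp(-c2^{-h})\,|\xi|^{2J-2k}.
\]
Thus it satisfies \eqref{e:miy} with $B\lesssim2^{-hJ}\exp(-c2^{-h})$. Multiplier norms are dilation invariant, and these constants are summable over $h\in\mathbb Z$. The theorem follows.\qed

\end{document}
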